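\documentclass{amsart}
\usepackage{hyperref}
\usepackage{mathtools,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Hm}{\mathcal{H}^m}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Density without Strict Convexity]{Density Properties of Sets in Finite-Dimensional Banach Spaces without Strict Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that sets of Hausdorff density one are rectifiable in every finite-dimensional Banach space with a $C^2$ norm, with no assumption of strict convexity or curvature. Smoothness is only needed near the segments contained in the unit sphere, and density one can be relaxed to lower density close to one. It follows that the theorem of Besicovitch, Marstrand and Mattila holds for an open and dense set of norms.
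\end{abstract}
\maketitle

\section{Introduction}

By Lebesgue's theorem, a measurable subset of $\mathbb{R}^d$ has density one at almost all of its points. For a set $E$ of finite $m$-dimensional Hausdorff measure, the corresponding statement is
\begin{align*}
\Theta^m(E,x):=\lim_{r\to 0^+}\frac{\Hm(E\cap B(x,r))}{(2r)^m}=1\qquad\text{for $\Hm$-almost every }x\in E.
\end{align*}
Sets with this property are called regular. In Euclidean space they are exactly the rectifiable sets, by the work of Besicovitch \cite{Bes}, Marstrand \cite{Mar} and Mattila \cite{Mat75}. Preiss \cite{Pre} extended this to measures, and showed that a lower density close to one already implies rectifiability.

Kirchheim \cite{Kir} proved that rectifiable sets are regular in every metric space, and Preiss and Ti\v{s}er \cite{PT} proved the converse for $m=1$. For $m\geq 2$, a counterexample in an infinite-dimensional space has been proposed by Bate \cite{Bat25}. For norms on $\mathbb{R}^d$ the converse is an open problem, recorded by Julia and Merlo \cite{JM}, who settled it for certain distances on homogeneous groups. Lorent \cite{Lor} showed that locally $2$-uniform measures in $\ell_\infty^3$ are rectifiable, and Del Nin and Merlo \cite{DM} proved Marstrand's integrality theorem for all norms in the plane. The closest result to ours is that of Wilson \cite{Wil}, who extended Mattila's theorem to strictly convex norms. To our knowledge, for $2\leq m<d$, the only other norms for which the theorem was known are the small perturbations of a Euclidean norm covered by Preiss's result.

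In this article, we allow the unit sphere to have faces of any size and dimension. We say that a norm is \emph{$C^2$ along its faces} if it is of class $C^2$ in a neighborhood of the closure of the union of all nondegenerate segments contained in the unit sphere. Every norm which is $C^2$ away from the origin has this property. So does every strictly convex norm, for which the condition is empty.

\begin{theorem}\label{main}
Let $(X,\|\cdot\|)$ be a finite-dimensional Banach space whose norm is $C^2$ along its faces, and let $m$ be a positive integer. There exists $\delta=\delta(X,m)>0$ such that, for every $\Hm$-measurable $E\subset X$ with $\Hm(E)<\infty$, the following are equivalent:
\begin{enumerate}
\item[(i)] $E$ is $m$-rectifiable;
\item[(ii)] $\Theta^m(E,x)=1$ for $\Hm$-almost every $x\in E$;
\item[(iii)] the lower density satisfies $\Theta^m_*(E,x)\geq 1-\delta$ for $\Hm$-almost every $x\in E$.
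\end{enumerate}
\end{theorem}

Since condition (iii) is stable under small changes of the norm, the conclusion reaches norms that are neither smooth nor strictly convex.

\begin{corollary}\label{open}
There is an open and dense set of norms on $\mathbb{R}^d$, containing all $C^2$ norms and all strictly convex norms, for which regularity and rectifiability are equivalent in every integer dimension $m$. In particular, the equivalence holds for a dense set of polyhedral norms.
\end{corollary}

We do not settle the problem for every norm. Large faces with singular boundaries, as in $\ell_1^d$ and $\ell_\infty^d$, remain out of reach.

The arguments of \cite{Mar,Mat75,Wil} rest on the approximate invariance of a regular set under reflection through its own points, which forces it to lie close to planes. This mechanism fails when the sphere has faces. For example, there are smooth norms on $\mathbb{R}^m\times\mathbb{R}$ with $\|(s,t)\|=\|s\|_2$ whenever $|t|\leq\|s\|_2$. The graph of any $1$-Lipschitz function on $\mathbb{R}^m$ is then isometric to $\mathbb{R}^m$. Its density ratios are all exactly one, yet it need not be symmetric or close to a plane. The right models are therefore nonlinear isometric copies of normed spaces.

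Our main step, Proposition \ref{rigid}, shows that a blow-up of a regular set which is close to such a model at infinity is itself a model. It combines two observations. First, any two points of the blow-up can be continued to infinity along a discrete geodesic, so its metric is determined by the derivative of the norm at infinity. Second, Gaussian averages of the blow-up are maximal on its support, and the second variation at infinity makes those derivatives extremal for a Brascamp--Lieb inequality. The extremals span only $m$ dimensions, and we show that this survives perturbation even when the Hessian of the norm degenerates.

The use of Gaussian averages, and the passage from flatness at infinity to flatness at all small scales, are due to Preiss \cite{Pre}; see also the recent work of Pigati \cite{Pig}. Other borrowed ideas are credited where they appear.

Section \ref{prelim} collects definitions and standard facts. Section \ref{s:main} contains the rigidity argument, and Section \ref{s:proj} turns approximation by models into large projections. The proofs of Theorem \ref{main} and Corollary \ref{open} are completed in Section \ref{s:conc}.

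\section{Preliminaries}\label{prelim}

Throughout, $X=(\mathbb{R}^d,\|\cdot\|)$ satisfies the hypothesis of Theorem \ref{main}, and $1\leq m<d$, the other cases being trivial. Balls are closed, $|S|$ is the diameter of $S$, and $\Hm$ is constructed from the sums $\sum_i|U_i|^m$. An $m$-set is an $\Hm$-measurable set of positive and finite measure. A set is $m$-rectifiable if $\Hm$-almost all of it is covered by countably many Lipschitz images of subsets of $\mathbb{R}^m$. It is purely unrectifiable if all its rectifiable subsets are null.

Let $\cC$ be the smallest closed cone containing $0$ and all nondegenerate segments of the unit sphere. Note that $\cC=-\cC$. We set
\begin{align*}
\Psi(p):=\tfrac12\|p\|^2,\qquad \Omega:=\{p\in X:\dist(p,\cC)\leq c\|p\|\},
\end{align*}
with $c>0$ so small that $\Psi$ is $C^2$ near each point of $\Omega\setminus\{0\}$. On this set $D^2\Psi$ is positive semidefinite, homogeneous of degree zero and bounded. For $p\in\Omega\setminus\{0\}$, let $\xi_p$ be the derivative of the norm at $p$. It is the only functional of norm one with $\xi_p(p)=\|p\|$, and $D\Psi(p)=\|p\|\xi_p$. We also have $D\Psi(0)=0$.

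We use three classical results.

\begin{theorem}[{\cite[2.10.17--2.10.19]{Fed}}]\label{federer}
Let $E$ be an $m$-set. For almost every $x\in E$,
\begin{align*}
\limsup_{x\in S,\ |S|\to0}\frac{\Hm(E\cap S)}{|S|^m}\leq1,
\end{align*}
and $\Theta^m(E,x)=0$ for almost every $x\notin E$. If $\mu$ is a Radon measure and $\limsup_{r\to0}\mu(B(x,r))/(2r)^m\geq1$ at every point of a Borel set $A$, then $\mu(A)\geq\Hm(A)$.
\end{theorem}

\begin{theorem}[\cite{Kir}]\label{kirchheim}
In an $m$-dimensional normed space, $\Hm$ is the Haar measure with $\Hm(B(0,r))=(2r)^m$. In any metric space, an $m$-rectifiable $m$-set is regular.
\end{theorem}

\begin{theorem}[Besicovitch--Federer, {\cite[Theorem 18.1]{Mat95}}]\label{BF}
If $K\subset\mathbb{R}^d$ is a purely unrectifiable $m$-set, then its orthogonal projection onto almost every $m$-plane is $\Hm$-null. Consequently, $\Hm(P(K))=0$ for a dense set of linear maps $P:\mathbb{R}^d\to\mathbb{R}^m$.
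\end{theorem}

For a Radon measure $\mu$, write $\mu_{x,r}(A):=r^{-m}\mu(x+rA)$. We fix a metric $\rho$ that induces the weak convergence of Radon measures.

\begin{definition}
For $0\leq\delta\leq\frac12$, let $\cR_\delta$ be the class of Radon measures $\mu$ on $X$ with $0\in\spt\mu$ such that
\begin{enumerate}
\item $\mu(S)\leq|S|^m$ for every Borel set $S$;
\item $\mu(B(x,r))\geq(1-\delta)(2r)^m$ for every $x\in\spt\mu$ and $r>0$.
\end{enumerate}
The members of $\cR:=\cR_0$ are called isodiametric. Let $\cF$ consist of those $\mu\in\cR$ whose support is isometric to an $m$-dimensional normed space, and let $\cP\subset\cF$ consist of those whose support is an $m$-dimensional linear subspace. For any Radon measure $\mu$, put
\begin{align*}
\beta(\mu):=\rho(\mu,\cF),\qquad\beta_0(\mu):=\rho(\mu,\cP).
\end{align*}
\end{definition}

These classes are invariant under $\mu\mapsto\mu_{x,r}$ for $x\in\spt\mu$. If $\mu_n\in\cR_{\delta_n}$ and $\delta_n\to\delta$, then a subsequence converges to a member of $\cR_\delta$. By (2), the supports converge as well: the support of the limit is the set of limits of sequences $x_n\in\spt\mu_n$, and it contains all cluster points of such sequences. By (1), integrals of continuous functions with Gaussian decay converge. In particular $\cR$ and $\cP$ are compact. So is $\cF$, by the compactness of the family of $m$-dimensional normed spaces and the Arzel\`a--Ascoli theorem.

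\begin{lemma}\label{tangent}
Let $E$ be an $m$-set with $\Theta_*^m(E,x)\geq1-\delta$ almost everywhere, where $\delta\leq\frac12$, and let $\mu$ be the restriction of $\Hm$ to $E$. For almost every $x\in E$, every sequence $r_n\to0$ has a subsequence along which $\mu_{x,r_n}$ converges to a member of $\cR_\delta$.
\end{lemma}

\begin{proof}
For $\tau>0$, let $F_{\tau,j}$ be the set of points $y$ such that $\mu(S)\leq(1+\tau)|S|^m$ whenever $y\in S$ and $|S|<1/j$, and $\mu(B(y,r))\geq(1-\delta-\tau)(2r)^m$ whenever $r<1/j$. These sets are closed, and their union over $j$ has full measure by Theorem \ref{federer}. By the same theorem, almost every $x$ has the following property: for each rational $\tau>0$ there is $j$ with $x\in F_{\tau,j}$ and $\mu(B(x,r)\setminus F_{\tau,j})=o(r^m)$.

At such a point the measures $\mu_{x,r_n}$ are locally bounded, and their limits are unchanged if $\mu$ is restricted to $F_{\tau,j}$. Hence every limit contains $0$ in its support and satisfies (1) and (2) with the constants $1+\tau$ and $1-\delta-\tau$. Let $\tau\to0$.
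\end{proof}

\section{Main Arguments}\label{s:main}

\subsection{Geometry of isodiametric measures}

In this subsection $\mu\in\cR$ and $\Sigma=\spt\mu$. We have $\mu(B(z,r))\leq(2r)^m$ for every $z\in X$, with equality when $z\in\Sigma$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] $\mu$ is the restriction of $\Hm$ to $\Sigma$.
\item[(b)] If $\Sigma$ contains an $m$-dimensional subspace, then $\mu\in\cP$.
\item[(c)] If $\Phi$ is a $\lambda$-bi-Lipschitz embedding of $\Sigma$ in an $m$-dimensional normed space $W$, and $\lambda^{2m}<2$, then $\Phi(\Sigma)=W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition (1) gives $\mu\leq\Hm$, and Theorem \ref{federer} gives the reverse inequality on $\Sigma$. This proves (a). In (b), the subspace carries all the mass of each ball $B(0,r)$, by (a) and Theorem \ref{kirchheim}.

In (c), the set $\Phi(\Sigma)$ is closed. If it is not all of $W$, its complement contains an open Euclidean ball with a boundary point $\Phi(x)$, $x\in\Sigma$. As $r\to0$,
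\begin{align*}
(2r)^m=\mu(B(x,r))\leq\lambda^m\Hm\big(\Phi(\Sigma)\cap B_W(\Phi(x),\lambda r)\big)\leq\lambda^{2m}\big(\tfrac12+o(1)\big)(2r)^m,
\end{align*}
which is impossible.
\end{proof}

The next lemma is the part of Marstrand's reflection argument \cite{Mar} that holds for every norm.

\begin{lemma}\label{extend}
If $x,y\in\Sigma$ and $r=\|y-x\|>0$, there is $z\in\Sigma$ with $\|z-y\|=r$ and $\|z-x\|=2r$. If $y-x\notin\cC$, then $z=2y-x$.
\end{lemma}

\begin{proof}
Suppose that the maximum of $\|z-x\|$ over $z\in\Sigma\cap B(y,r)$ is less than $2r$. For small $\varepsilon>0$, the disjoint union
\begin{align*}
\big(\Sigma\cap B(y,r-\varepsilon)\big)\cup B(x,\varepsilon/2)
\end{align*}
then has diameter at most $2(r-\varepsilon)$ and measure greater than $2^m(r-\varepsilon)^m$. This contradicts (1), so $z$ exists. The vectors $z-y$ and $y-x$ give equality in the triangle inequality. Hence the segment joining them lies on the sphere of radius $r$, and it is degenerate if $y-x\notin\cC$.
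\end{proof}

\begin{lemma}\label{reflect}
\begin{enumerate}
\item[(a)] If $\mu\notin\cP$, then $\dist(\cdot,\cC)$ is bounded on $\Sigma$.
\item[(b)] If $x,p\in\Sigma$ and $p-x\notin\cC$, then every limit of $\mu_{x,r}$ as $r\to0$ belongs to $\cP$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $x=0$. Suppose that $p\in\Sigma$ and $\dist(p,\cC)>10s$, and let $q,y,y'\in\Sigma\cap B(0,s)$. Reflect $q$ successively through $p$, $y$, $y'$ and $p$. At each step, the vector from the current point to the center of reflection is within $5s$ of one of $\pm p,\pm2p$, so it is not in $\cC$. By Lemma \ref{extend}, the final point $q+2(y-y')$ belongs to $\Sigma$.

If the distance in (a) is unbounded, let $\Sigma'=\Sigma$. In (b), let $\Sigma'$ be the support of the limit. In both cases $q+2(y-y')\in\Sigma'$ for all $q,y,y'\in\Sigma'$. The closed subgroup $G$ generated by $2\Sigma'$ therefore satisfies $G\subset\Sigma'\subset\frac12G$. A closed subgroup of $\mathbb{R}^d$ is a countable union of cosets of a subspace $U\subset G$. Since $\Hm(\Sigma')>0$, we have $\dim U\geq m$, and Lemma \ref{basic}(b) applies.
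\end{proof}

Now let $Z:=\int_0^\infty(2r)^mre^{-r^2/2}\,dr$. Integrating the bounds for balls gives
\begin{align}\label{max}
\int e^{-\Psi(p-z)}\,d\mu(p)\leq Z\quad\text{for all }z\in X,\text{ with equality for }z\in\Sigma.
\end{align}
If $x\in\Sigma$ and $\Sigma-x\subset\cC$, we may differentiate at the maximum point $x$ and obtain
\begin{align}\label{first}
\int D\Psi(p-x)\,e^{-\Psi(p-x)}\,d\mu(p)=0.
\end{align}

\subsection{Approximation by planes}

We first find flat pieces. Identity \eqref{first} produces a divergence-free matrix field, which we blow up as in the theory of anisotropic varifolds \cite{All,DDG}.

\begin{proposition}\label{flat}
For every $\mu\in\cR$, the closure $\mathcal{L}$ of $\{\mu_{x,r}:x\in\spt\mu,\ r>0\}$ meets $\cP$.
\end{proposition}

\begin{proof}
The class $\mathcal{L}\subset\cR$ is closed and invariant under rescaling about support points. By Lemma \ref{reflect}(b), we may assume that $\spt\nu-\spt\nu\subset\cC$ for every $\nu\in\mathcal{L}$. Choose $\nu\in\mathcal{L}$ and a subspace $U$, of the largest possible dimension, such that $\nu$ is invariant under translations by $U$.

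For $x\in\spt\nu$ and $r>0$, define $A_r(x):X\to X$ by
\begin{align*}
A_r(x)v:=\frac1Z\int D\Psi(p)(v)\,p\,e^{-\Psi(p)}\,d\nu_{x,r}(p).
\end{align*}
These operators are uniformly bounded. Their trace is $Z^{-1}\int\|p\|^2e^{-\Psi(p)}\,d\nu_{x,r}=m$. For $u\in U$, the integral $\int(p+su)e^{-\Psi(p+su)}\,d\nu_{x,r}(p)$ does not depend on $s$, and differentiating at $s=0$ gives $A_r(x)u=u$.

Fix $v\in X$ and $\varphi\in C_c^\infty(X)$, and let $k_r(p):=D\Psi(p/r)(v)e^{-\Psi(p/r)}$. This kernel is odd. By \eqref{first} for $\nu_{x,r}$, we have $\int k_r(y-x)\,d\nu(y)=0$ for every $x\in\spt\nu$. Therefore
\begin{align*}
0=\iint k_r(y-x)\big(\varphi(y)-\varphi(x)\big)\,d\nu(y)\,d\nu(x)=Zr^{m+1}\int D\varphi(x)\big(A_r(x)v\big)\,d\nu(x)+O(r^{m+2}).
\end{align*}
For the error term, note that the Taylor remainder is $O(\|y-x\|^2)$ and vanishes unless $x$ or $y$ lies in $\spt\varphi$.

Let $A$ be a weak* limit of $A_r$ in $L^\infty(\nu)$ as $r\to0$. Then $\int D\varphi(Av)\,d\nu=0$ for all $\varphi$ and $v$. Moreover, almost everywhere $A$ has trace $m$ and is the identity on $U$. Let $x$ be a Lebesgue point of $A$ with these two properties, and let $\nu'\in\mathcal{L}$ be a limit of $\nu_{x,r}$ as $r\to0$. Then $\int D\varphi(A(x)v)\,d\nu'=0$ for all $\varphi$ and $v$. So $\nu'$ is invariant under translations by the range of $A(x)$, as well as by $U$.

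By maximality, the range of $A(x)$ lies in $U$. Thus $A(x)$ is a projection onto $U$, and $\dim U=m$. Lemma \ref{basic}(b) gives $\nu\in\cP$.
\end{proof}

\subsection{Passing to infinity}

For $\nu\in\cR$ with $\spt\nu\subset\cC$, define the quadratic form
\begin{align*}
H_\nu(v):=\int\Big(D^2\Psi(p)(v,v)-\big(D\Psi(p)(v)\big)^2\Big)e^{-\Psi(p)}\,d\nu(p).
\end{align*}
The integrand is continuous on $\cC\setminus\{0\}$, is bounded, and has Gaussian decay. Hence $H_\nu$ depends continuously on $\nu$.

\begin{lemma}\label{infinity}
Let $\mu\in\cR\setminus\cP$ have support $\Sigma$, and let $\nu=\lim_j\mu_{0,R_j}$ with $R_j\to\infty$. Then $\spt\nu\subset\cC$, and the following hold.
\begin{enumerate}
\item[(a)] For all $x,y\in\Sigma$ there is $p\in\spt\nu$ with $1\leq\|p\|\leq2$ and $\xi_p(y-x)=\|y-x\|$.
\item[(b)] $H_\nu$ vanishes on the linear span of $\Sigma$.
\end{enumerate}
\end{lemma}

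\begin{proof}
The inclusion follows from Lemma \ref{reflect}(a).

For (a), assume $r=\|y-x\|>0$. Put $p_0=y$, and obtain $p_{k+1}$ by applying Lemma \ref{extend} to $x$ and $p_k$. Then $\|p_k-x\|=\|p_{k+1}-p_k\|=2^kr$. The triangle inequality, used in both directions, gives $\|p_k-y\|=(2^k-1)r$. Choose $k_j$ with $R_j\leq2^{k_j}r<2R_j$. Along a subsequence, $p_{k_j}/R_j\to p\in\spt\nu$ with $1\leq\|p\|\leq2$. Since the norm is $C^1$ near $p$,
\begin{align*}
r=\|p_{k_j}-x\|-\|p_{k_j}-y\|\longrightarrow\xi_p(y-x).
\end{align*}

For (b), write $g=e^{-\Psi}$ and $\ell_R:=\int_\Omega Dg\,d\mu_{0,R}\in X^*$. Fix $z\in X$. By Lemma \ref{reflect}(a), there is $R_0$ such that $B(p,\|z\|)\subset\Omega\setminus\{0\}$ whenever $p\in\Sigma$ and $\|p\|>R_0$. The ball $B(0,R_0/R)$ has $\mu_{0,R}$-measure $O(R^{-m})$. On this ball, $g(p-z/R)-g(p)$ is $O(R^{-2})$, and so is $Dg(p)(z)/R$ when $p\in\Omega$. Applying Taylor's formula outside this ball, we find
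\begin{align*}
\int g(p-z/R)\,d\mu_{0,R}(p)-Z=-\frac{\ell_R(z)}{R}
+\frac1{R^2}\int_{\|p\|>R_0/R}\int_0^1(1-s)D^2g(p-sz/R)(z,z)\,ds\,d\mu_{0,R}(p)+O(R^{-m-2}).
\end{align*}
On $\Omega\setminus\{0\}$, the Hessian $D^2g$ is continuous and bounded, with Gaussian decay. So along $R_j$ the double integral tends to $-\frac12H_\nu(z)$. By \eqref{max},
\begin{align}\label{expansion}
0\leq R_j^2\Big(Z-\int g(p-z/R_j)\,d\mu_{0,R_j}(p)\Big)=R_j\ell_{R_j}(z)+\tfrac12H_\nu(z)+o(1),
\end{align}
with equality on the left if $z\in\Sigma$.

Replacing $z$ by $\pm tz$ gives $\limsup_j|R_j\ell_{R_j}(z)|\leq\frac t2H_\nu(z)$ for every $t>0$. Hence $H_\nu\geq0$ on $X$, and $R_j\ell_{R_j}(z)\to0$. Now \eqref{expansion} shows that $H_\nu$ vanishes on $\Sigma$. The zero set of a nonnegative quadratic form is a subspace.
\end{proof}

\subsection{The second variation on a model}

For an $m$-dimensional normed space $W$, write
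\begin{align*}
\psi(t):=\tfrac12\|t\|_W^2,\qquad d\gamma:=e^{-\psi}\,d\Hm.
\end{align*}
We need the equality case of the Brascamp--Lieb variance inequality \cite{BL}, in a form that does not invert $D^2\psi$. The proof is the $L^2$ method of H\"ormander \cite{Hor}, as used in \cite{CFM}.

\begin{lemma}\label{BLeq}
Assume that $\psi$ is $C^2$ away from the origin. Let $u\in L^2(\gamma)\cap H^1_{\rm loc}(W)$ satisfy $\int u\,d\gamma=0$ and
\begin{align}\label{extremal}
\int\big(2Du(Y)-D^2\psi(Y,Y)\big)\,d\gamma\leq\int u^2\,d\gamma\qquad\text{for all }Y\in C_c^\infty(W;W).
\end{align}
Then $u=\partial_w\psi$ almost everywhere, for a unique $w\in W$.
\end{lemma}

\begin{proof}
Fix Euclidean coordinates on $W$, and let $L=\Delta-\nabla\psi\cdot\nabla$. By homogeneity, $\nabla\psi$ is Lipschitz.

Suppose that $h\in L^2(\gamma)$ is orthogonal to $L(C_c^\infty)$. Then $\Delta(he^{-\psi})=-\operatorname{div}(he^{-\psi}\nabla\psi)$, so $h\in H^1_{\rm loc}$. Testing with $\zeta^2h$ for a cutoff $\zeta$ gives $\int\zeta^2|\nabla h|^2\,d\gamma\leq4\int h^2|\nabla\zeta|^2\,d\gamma$. Letting $\zeta\to1$ shows that $h$ is constant. Consequently there are $\varphi_k\in C_c^\infty$ with $-L\varphi_k\to u$ in $L^2(\gamma)$.

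Integration by parts gives
\begin{align*}
\int(L\varphi_k)^2\,d\gamma=\int\big(|D^2\varphi_k|^2+D^2\psi(\nabla\varphi_k,\nabla\varphi_k)\big)\,d\gamma.
\end{align*}
With $Y=\nabla\varphi_k$, inequality \eqref{extremal} therefore becomes
\begin{align*}
\int|D^2\varphi_k|^2\,d\gamma\leq\int(u+L\varphi_k)^2\,d\gamma\longrightarrow0.
\end{align*}
Let $w_k$ be the mean of $\nabla\varphi_k$ on the unit ball. By Poincar\'e's inequality, $\nabla\varphi_k-w_k\to0$ in $L^2_{\rm loc}$. Hence $\partial_{w_k}\psi\to u$ in $L^2_{\rm loc}$. The linear map $w\mapsto\partial_w\psi$ is injective, even after restriction to the unit ball, so $w_k$ converges.
\end{proof}

\begin{lemma}\label{model}
Let $\nu\in\cF$ with $\spt\nu\subset\cC$, and let $f:W\to\spt\nu$ be an isometry from a normed space with $f(0)=0$. Let $V$ be a subspace containing $\spt\nu$ on which $H_\nu$ vanishes. Then $\psi$ is $C^2$ away from the origin. Moreover, there is a linear map $\Phi:V\to W$ of norm one, with $\Phi\circ f=\mathrm{id}$, such that
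\begin{align}
D\Psi(f(t))(v)&=D\psi(t)(\Phi v)&&\text{for all $t\in W$ and all }v\in V,\label{grad}\\
D^2\Psi(f(t))(v,v)&=D^2\psi(t)(\Phi v,\Phi v)&&\text{for almost every $t\in W$ and all }v\in V.\label{hess}
\end{align}
\end{lemma}

\begin{proof}
Fix $t\neq0$. For $\lambda\geq1$,
\begin{align*}
\xi_{f(\lambda t)}(f(t))\geq\|f(\lambda t)\|-\|f(\lambda t)-f(t)\|=\|f(t)\|,
\end{align*}
so $\xi_{f(\lambda t)}=\xi_{f(t)}$. The map $p\mapsto\xi_p$ is uniformly continuous on the unit vectors of $\Omega$. It follows that, for every $s\in W$,
\begin{align*}
\xi_{f(t)}(f(s))=\lim_{\lambda\to\infty}\big(\|f(\lambda t)\|-\|f(\lambda t)-f(s)\|\big)=\lim_{\lambda\to\infty}\big(\|\lambda t\|_W-\|\lambda t-s\|_W\big)=:b_t(s).
\end{align*}
The function $b_t$ is concave. Since $b_t(-t)=-\|t\|_W$, we have $\xi_{f(-t)}=-\xi_{f(t)}$, so $-b_t=b_{-t}$ is concave too. Thus $b_t$ is linear, which means that $\|\cdot\|_W$ is differentiable at $t$ with derivative $b_t$. We have shown that
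\begin{align}\label{pairing}
D\Psi(f(t))(f(s))=D\psi(t)(s)\qquad\text{for all }s,t\in W.
\end{align}

Let $\Lambda$ be the derivative of $f$ at a point where it exists. This is a linear isometric embedding. Differentiating \eqref{pairing} in $s$ gives $\xi_{f(t)}(\Lambda t)=\|t\|_W$. So the segment from $f(t)$ to $\Lambda t$ lies on a sphere centered at $0$. Whether or not it is degenerate, $\Lambda t\in\cC$. Hence $\psi=\Psi\circ\Lambda$ is $C^2$ away from the origin.

Now let $t\neq0$ be a point of differentiability of $f$. Differentiating \eqref{pairing} first in $t$, and then in $s$ at $s=t$, we get
\begin{align}\label{tangential}
D^2\Psi(f(t))\big(Df(t)a,Df(t)a\big)=D^2\psi(t)(a,a)\qquad\text{for all }a\in W.
\end{align}

Given $v\in V$, consider the Lipschitz function $u(t):=D\Psi(f(t))(v)$. By Lemma \ref{basic}(a), $f$ carries $\gamma$ to $e^{-\Psi}\nu$. So $\int u\,d\gamma=0$ by \eqref{first}, and $H_\nu(v)=0$ reads
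\begin{align}\label{balance}
\int D^2\Psi(f(t))(v,v)\,d\gamma(t)=\int u^2\,d\gamma.
\end{align}
Since $D^2\Psi\geq0$, identity \eqref{tangential} gives, almost everywhere,
\begin{align*}
2Du(t)(a)=2D^2\Psi(f(t))\big(v,Df(t)a\big)\leq D^2\Psi(f(t))(v,v)+D^2\psi(t)(a,a).
\end{align*}
Thus \eqref{extremal} holds, and $u=\partial_w\psi$ for a unique $w$. Set $\Phi v:=w$. This defines a linear map satisfying \eqref{grad}, and $\Phi\circ f=\mathrm{id}$ by \eqref{pairing}. Also $\|\Phi v\|_W=\sup_tb_t(\Phi v)=\sup_t\xi_{f(t)}(v)\leq\|v\|$.

Finally, if $z\in V$ and $\Phi z=0$, then \eqref{balance} and continuity give $D^2\Psi(f(t))(z,z)=0$ for all $t\neq0$. So $z$ lies in the kernel of this semidefinite form. Applying this to $z=v-Df(t)\Phi v$, and using \eqref{tangential}, proves \eqref{hess}.
\end{proof}

\subsection{Rigidity}

We can now show that the models are isolated at infinity. The proof uses the second variation twice. It first makes the support an almost isometric graph. The graph structure then provides the compactness needed to control the directions in which $H_\nu$ degenerates.

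\begin{proposition}\label{rigid}
There is $\eta_0>0$ such that every $\mu\in\cR$ with $\liminf_{R\to\infty}\beta(\mu_{0,R})\leq\eta_0$ belongs to $\cF$.
\end{proposition}

\begin{proof}
Suppose not. Then there are $\mu_n\in\cR\setminus\cF$, and limits $\nu_n$ of $(\mu_n)_{0,R}$ along sequences $R\to\infty$, with $\beta(\nu_n)\to0$. Let $\Sigma_n=\spt\mu_n$, and let $V_n$ be its span. By Lemma \ref{infinity}, $\spt\nu_n\subset\cC\cap V_n$ and $H_{\nu_n}$ vanishes on $V_n$.

Passing to a subsequence, $\nu_n\to\nu\in\cF$ and $V_n\to V$ in a Grassmannian. Then $\spt\nu\subset\cC\cap V$, and $H_\nu$ vanishes on $V$. Take $W$, $f$ and $\Phi$ from Lemma \ref{model}, and extend $\Phi$ linearly to $X$.

\medskip
\noindent\emph{Step 1: almost isometric graphs.} We claim that $\Phi$ is $\lambda_n$-bi-Lipschitz on $\Sigma_n$, where $\lambda_n\to1$. Let $x_n\neq y_n$ be points of $\Sigma_n$, put $v_n=(y_n-x_n)/\|y_n-x_n\|$, and let $p_n$ be given by Lemma \ref{infinity}(a). Along any subsequence for which $v_n\to v\in V$ and $p_n\to p\in\spt\nu$, identity \eqref{grad} gives
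\begin{align*}
1=\xi_p(v)\leq\|\Phi v\|_W\leq\|v\|=1.
\end{align*}
This proves the claim.

The same bound holds on $\spt\nu_n$, which is a limit of dilates of $\Sigma_n$. By Lemma \ref{basic}(c), for large $n$ the map $\Phi:\spt\nu_n\to W$ has a $\lambda_n$-bi-Lipschitz inverse $f_n:W\to\spt\nu_n$. Convergence of the supports gives $f_n\to f$ locally uniformly. Put $\psi_n:=\Psi\circ f_n$. By Lemma \ref{basic}(a), the image of $e^{-\Psi}\nu_n$ under $\Phi$ is
\begin{align*}
d\gamma_n=\varrho_ne^{-\psi_n}\,d\Hm,\qquad\text{where }\lambda_n^{-m}\leq\varrho_n\leq\lambda_n^m\text{ and }\lambda_n^{-2}\psi\leq\psi_n\leq\lambda_n^2\psi.
\end{align*}

We record two consequences. Every cluster point of $Df_n(t)a$ is a vector $b\in V$ with $\Phi b=a$. So \eqref{hess} shows that, for almost every $t$ and all $a\in W$,
\begin{align}\label{Qconv}
Q_n(t;a):=D^2\Psi(f_n(t))\big(Df_n(t)a,Df_n(t)a\big)\longrightarrow D^2\psi(t)(a,a),\qquad Q_n(t;a)\leq C\|a\|_W^2.
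\end{align}
Next, for large $n$,
\begin{align}\label{radial}
D\psi_n(t)(t)\geq\tfrac12\|t\|_W^2\qquad\text{for almost every }t.
\end{align}
Indeed, suppose that this fails at differentiability points $t_n$, along a subsequence. We may assume that $t_n$, $f_n(t_n)$ and $Df_n(t_n)t_n$, each divided by $\|t_n\|_W$, converge to $t$, $p$ and $q$. Then $p,q\in V$, $p\in\cC$, $\Phi p=\Phi q=t$, $\|p\|=\|t\|_W=1$, and $\xi_p(q)\leq\frac12$. But \eqref{grad} gives $\xi_{f(t)}(p)=\xi_{f(t)}(q)=1$. The first equality forces $\xi_p=\xi_{f(t)}$, and we have a contradiction.

\medskip
\noindent\emph{Step 2: the rank bound.} We claim that, for large $n$, the vector space
\begin{align*}
U_n:=\big\{t\mapsto D\Psi(f_n(t))(v):v\in V_n\big\}
\end{align*}
of Lipschitz functions on $W$ has dimension at most $m$. Otherwise, along a subsequence, we can choose $u_n=D\Psi(f_n(\cdot))(v_n)\in U_n$ with
\begin{align*}
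\int u_n^2\,d\gamma_n=1,\qquad\int u_n\,\partial_w\psi\,d\gamma_n=0\quad\text{for all }w\in W.
\end{align*}
The vectors $v_n$ need not be bounded, and we will not use any bound on them. Let $q_n(t):=D^2\Psi(f_n(t))(v_n,v_n)$. By \eqref{first} and $H_{\nu_n}(v_n)=0$,
\begin{align*}
\int u_n\,d\gamma_n=0,\qquad\int q_n\,d\gamma_n=1.
\end{align*}
The Cauchy--Schwarz inequality for $D^2\Psi$ gives
\begin{align}\label{CS}
\big(Du_n(t)(a)\big)^2\leq q_n(t)\,Q_n(t;a)\leq Cq_n(t)\|a\|_W^2.
\end{align}
Hence $u_n$ is bounded in $H^1_{\rm loc}$.

No mass escapes to infinity. Indeed, the divergence of $t\,u_n^2e^{-\psi_n}$ integrates to zero, so \eqref{radial} and \eqref{CS} give
\begin{align*}
\frac12\int\|t\|_W^2u_n^2e^{-\psi_n}\,d\Hm&\leq\int\big(mu_n^2+2u_nDu_n(t)(t)\big)e^{-\psi_n}\,d\Hm\\
&\leq\int\Big(mu_n^2+\frac14\|t\|_W^2u_n^2+Cq_n\Big)e^{-\psi_n}\,d\Hm.
\end{align*}
Thus $\int\|t\|_W^2u_n^2\,d\gamma_n\leq C$.

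By Rellich's theorem, a subsequence of $u_n$ converges to some $u$, strongly in $L^2_{\rm loc}$ and weakly in $H^1_{\rm loc}$. The last bound and the uniform Gaussian decay of $\gamma_n$ yield
\begin{align}\label{limit}
\int u^2\,d\gamma=1,\qquad\int u\,d\gamma=0,\qquad\int u\,\partial_w\psi\,d\gamma=0\quad\text{for all }w\in W.
\end{align}
For $Y\in C_c^\infty(W;W)$, inequality \eqref{CS} implies
\begin{align*}
\int\big(2Du_n(Y)-Q_n(t;Y(t))\big)\,d\gamma_n(t)\leq\int q_n\,d\gamma_n=1.
\end{align*}
Passing to the limit with \eqref{Qconv}, we see that $u$ satisfies \eqref{extremal}. Lemma \ref{BLeq} gives $u=\partial_w\psi$ for some $w$, which contradicts \eqref{limit}.

\medskip
\noindent\emph{Step 3: the isometry.} Consider the seminorm on $V_n$ given by
\begin{align*}
\|v\|_n:=\sup\big\{|\xi_p(v)|:p\in\spt\nu_n\setminus\{0\}\big\}\leq\|v\|.
\end{align*}
By Step 2, its kernel has codimension at most $m$ when $n$ is large. By Lemma \ref{infinity}(a), $\|y-x\|_n=\|y-x\|$ for all $x,y\in\Sigma_n$. The quotient map therefore embeds $\Sigma_n$ isometrically in a normed space of dimension at most $m$. The dimension is exactly $m$ because $\Hm(\Sigma_n)>0$, and the embedding is onto by Lemma \ref{basic}(c). So $\mu_n\in\cF$, contrary to our choice.
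\end{proof}

\section{Projections}\label{s:proj}

Since the models are not planes, the classical projection lemma of Marstrand and Mattila does not apply to them. Instead we deform a disk onto the set, one scale at a time, in the manner of Reifenberg \cite{Rei}. Bate \cite{Bat22} used such a construction to prove rectifiability when all tangents are exactly bi-Lipschitz to $\mathbb{R}^m$. We need a version that tolerates a fixed error, so we give the proof.

\begin{proposition}\label{criterion}
There is $\eta_1>0$ with the following property. Let $E$ be an $m$-set, and let $\mu$ be the restriction of $\Hm$ to $E$. Suppose that, for almost every $x\in E$,
\begin{align*}
\Theta^m_*(E,x)>\tfrac12,\qquad\limsup_{r\to0}\beta(\mu_{x,r})<\eta_1,\qquad\liminf_{r\to0}\beta_0(\mu_{x,r})<\eta_1.
\end{align*}
Then $E$ is not purely unrectifiable.
\end{proposition}

We first fix the constants. Choose $N=N(d)$ so that any $r$-separated subset of $X$ can be split into $N$ classes, with distances greater than $8r$ within each class. Put
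\begin{align*}
A:=(m+2)^N,\qquad M:=2A+2,\qquad\theta:=\frac1{100mN},\qquad\kappa:=\frac{\theta}{(2M+2)A}.
\end{align*}
For a Radon measure $\mu$, define the closed set
\begin{align*}
S(r):=\{z\in X:\mu(B(z,\kappa r))\geq(\kappa r)^m\}.
\end{align*}

\begin{lemma}\label{approx}
There is $\eta_1>0$ such that, if $\beta(\mu_{x,r})\leq\eta_1$, then some isometric copy $\Gamma\ni x$ of an $m$-dimensional normed space satisfies
\begin{align*}
\Gamma\cap B(x,10r)\subset S(r),\qquad\dist(z,\Gamma)\leq2\kappa r\quad\text{for all }z\in S(r)\cap B(x,10r).
\end{align*}
If $\beta_0(\mu_{x,r})\leq\eta_1$, then $\Gamma$ can be taken to be an affine plane.
\end{lemma}

\begin{proof}
Take $x=0$ and $r=1$. Let $\rho(\mu_n,\nu_n)\to0$ with $\nu_n\in\cF$, and put $\Gamma_n=\spt\nu_n$. By compactness, we may assume that both sequences converge to some $\nu\in\cF$.

Suppose that $z_n\to z$. If $z_n\in\Gamma_n$, then $z\in\spt\nu$, and $\liminf_n\mu_n(B(z_n,\kappa))\geq(2\kappa)^m>\kappa^m$. If instead $\mu_n(B(z_n,\kappa))\geq\kappa^m$, then $\nu(B(z,\kappa))>0$, so $\limsup_n\dist(z_n,\Gamma_n)\leq\kappa$. Hence $\Gamma_n$ has both properties for large $n$. The same argument applies to $\cP$.
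\end{proof}

\begin{lemma}\label{deform}
Let $K\subset S(r)$ be compact, with $\beta(\mu_{x,r})\leq\eta_1$ for every $x\in K$. There is a continuous map $\phi:X\to X$ such that $\|\phi(z)-z\|\leq r/(100m)$ for all $z$, and
\begin{align*}
\dist(\phi(z),S(r))\leq2A\kappa r\qquad\text{whenever }\dist(z,K)\leq2M\kappa r.
\end{align*}
\end{lemma}

\begin{proof}
Let $\{x_i\}$ be a maximal $r$-separated subset of $K$, and split its indices into classes $I_1,\dots,I_N$ as above. Let $\Gamma_i$ be given by Lemma \ref{approx} at $x_i$. Take coordinates on $\Gamma_i$ with respect to an Auerbach basis, and extend them to $1$-Lipschitz functions on $X$. This produces an $m$-Lipschitz retraction $\pi_i:X\to\Gamma_i$. In particular, $\|\pi_i(z)-z\|\leq(m+1)\dist(z,\Gamma_i)$.

Let $\chi_i:X\to[0,1]$ be continuous, equal to $1$ on $B(x_i,3r)$, and zero outside $B(x_i,4r)$. Let $T$ be the radial retraction onto $B(0,\theta r)$. Define
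\begin{align*}
\phi^l(z):=z+\sum_{i\in I_l}\chi_i(z)\,T\big(\pi_i(z)-z\big),\qquad\phi:=\phi^N\circ\dots\circ\phi^1.
\end{align*}
Each sum has at most one nonzero term, so $\phi$ moves points by at most $N\theta r=r/(100m)$.

Put $e(z):=\dist(z,S(r))+2\kappa r$. If $z\in B(x_i,4r)$ and $e(z)\leq r$, then $\dist(z,\Gamma_i)\leq e(z)$ by Lemma \ref{approx}. So, as long as $e(z)\leq r$, each $\phi^l$ moves $z$ by at most $(m+1)e(z)$ and multiplies $e$ by at most $m+2$.

Now let $\dist(z,K)\leq2M\kappa r$. Then $e(z)\leq\theta r/A$, so $T$ acts as the identity at each of the $N$ stages. Moreover $z\in B(x_i,2r)$ for some $i$. When the class of $i$ is reached, the current point lies in $B(x_i,3r)$. It is therefore sent into $\Gamma_i\cap B(x_i,4r)\subset S(r)$, where $e=2\kappa r$. The remaining stages multiply $e$ by at most $A$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{criterion}]
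Suppose that $E$ is purely unrectifiable. Choose a compact set $K\subset E$ of positive measure and $r_0>0$ such that
\begin{align*}
\mu(B(x,r))\geq r^m\quad\text{and}\quad\beta(\mu_{x,r})\leq\eta_1\qquad\text{for all }x\in K\text{ and }r\leq r_0.
\end{align*}
Choose $a\in K$ with $\mu(B(a,r)\setminus K)=o(r^m)$ and $\liminf_{r\to0}\beta_0(\mu_{a,r})<\eta_1$. We translate so that $a=0$. For arbitrarily small $r$, Lemma \ref{approx} gives an $m$-dimensional subspace $W$ with $D:=W\cap B(0,r)\subset S(r)$. Fix such an $r\leq r_0$.

For $k\geq1$, let $\phi_k$ be the map of Lemma \ref{deform} at the scale $r_k:=2^{-k}r$. Let $g_0$ be the identity on $D$, and let $g_k:=\phi_k\circ g_{k-1}$. These maps converge uniformly to a continuous $g:D\to X$. With the convention that $r_k=r$ for $k=0$, we have $\|g-g_k\|\leq r_k/(100m)$ for all $k\geq0$.

Suppose that $t\in D$ and $g(t)\notin K$. There is a first $k\geq0$ with $\dist(g_k(t),K)>M\kappa r_k$. Then some $w\in S(r_k)$ satisfies $\|g_k(t)-w\|\leq2A\kappa r_k$. For $k=0$ this holds because $D\subset S(r)$, and for $k\geq1$ it follows from Lemma \ref{deform} and the minimality of $k$. Since $M=2A+2$, the ball $B(w,\kappa r_k)$ misses $K$. It is contained in $B(0,2r)$ and has measure at least $(\kappa r_k)^m$. Finally, $g(t)\in B(w,r_k)$.

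Applying the $5r$-covering theorem to the balls $B(w,r_k)$, we cover $g(D)\setminus K$ by balls $B_i$ with
\begin{align}\label{content}
\sum_i|B_i|^m\leq10^m\kappa^{-m}\mu(B(0,2r)\setminus K).
\end{align}

Let $P_0:X\to W$ be a linear projection of norm at most $m$. By Theorem \ref{BF}, there is a linear map $P:X\to W$ with $\|P-P_0\|\leq1/100$ and $\Hm(P(K))=0$. Then $\|P(g(t))-t\|\leq r/2$ on $D$. For $y\in W\cap B(0,r/2)$, Brouwer's theorem gives a fixed point in $D$ of $t\mapsto y+t-P(g(t))$. Hence $P(g(D))$ contains $W\cap B(0,r/2)$. By Theorem \ref{kirchheim} and \eqref{content},
\begin{align*}
r^m\leq\Hm\big(P(g(D)\setminus K)\big)\leq C(d,m)\,\mu(B(0,2r)\setminus K).
\end{align*}
This is false for small $r$.
\end{proof}

\section{Conclusion}\label{s:conc}

It remains to combine the three propositions. Proposition \ref{flat} provides one flat scale, Proposition \ref{rigid} propagates it to all smaller scales, and Proposition \ref{criterion} concludes.

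\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{kirchheim} shows that (i) implies (ii), and (ii) clearly implies (iii). For the last implication, put $\eta:=\frac12\min(\eta_0,\eta_1)$. We make three choices by compactness.

First, there are $\sigma>0$ and $J\in\mathbb{N}$ such that every Radon measure $\nu$ satisfies
\begin{align}\label{persist}
\rho(\nu,\cR)\leq\sigma\ \text{ and }\ \beta(\nu_{0,2^j})\leq\eta\ \text{ for }1\leq j\leq J\quad\Longrightarrow\quad\beta(\nu)\leq\eta.
\end{align}
Otherwise, counterexamples with $\sigma\to0$ and $J\to\infty$ would have a limit $\nu\in\cR$ with $\beta(\nu)\geq\eta$ and $\beta(\nu_{0,2^j})\leq\eta$ for all $j\geq1$. This contradicts Proposition \ref{rigid}.

Second, since $\cP$ is compact and its members are dilation invariant, there is $\tau\in(0,\eta)$ such that
\begin{align}\label{start}
\beta_0(\nu)\leq2\tau\quad\Longrightarrow\quad\beta(\nu_{0,s})\leq\eta\ \text{ for all }1\leq s\leq2^J.
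\end{align}

Third, there is $\delta\in(0,\frac12)$ such that every $\nu\in\cR_\delta$ satisfies $\rho(\nu,\cR)<\sigma$, and also $\beta_0(\nu_{y,s})<\tau$ for some $y\in\spt\nu$ and $s>0$. Indeed, any sequence $\nu_n\in\cR_{1/n}$ has a subsequence converging, together with the supports, to a member of $\cR$, and Proposition \ref{flat} applies to the limit.

Suppose that (iii) holds with this $\delta$, but $E$ is not rectifiable. Then $E$ contains a purely unrectifiable $m$-set, which also satisfies (iii) by Theorem \ref{federer}. So we may assume that $E$ is a purely unrectifiable $m$-set. Let $\mu$ be the restriction of $\Hm$ to $E$.

We claim that $\liminf_{r\to0}\beta_0(\mu_{x,r})\leq\tau$ almost everywhere. If not, then for some $r_0>0$ the closed set
\begin{align*}
F:=\{x:\beta_0(\mu_{x,r})\geq\tau\text{ for all }r\leq r_0\}
\end{align*}
has positive measure. By Lemma \ref{tangent} and Theorem \ref{federer}, there are $a\in F$ and $r_n\to0$ such that $\mu(B(a,r)\setminus F)=o(r^m)$ and $\mu_{a,r_n}\to\nu\in\cR_\delta$. Take $y$ and $s$ from the third choice. There are $x_n\in F$ with $(x_n-a)/r_n\to y$. Then $\mu_{x_n,sr_n}\to\nu_{y,s}$, which contradicts the definition of $F$.

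By Lemma \ref{tangent} and the third choice, for almost every $x$ there is $r_x>0$ such that $\rho(\mu_{x,r},\cR)\leq\sigma$ for all $r\leq r_x$. By the claim, we can pick $r\leq r_x$ with $\beta_0(\mu_{x,r})\leq2\tau$. Then \eqref{start} gives $\beta(\mu_{x,s})\leq\eta$ for $r\leq s\leq2^Jr$. Applying \eqref{persist} successively on the intervals $[r/2,r]$, $[r/4,r/2]$, and so on, we obtain $\beta(\mu_{x,s})\leq\eta$ for every $s\leq r$.

All the hypotheses of Proposition \ref{criterion} now hold, so $E$ is not purely unrectifiable. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{open}]
Let $\|\cdot\|$ be $C^2$ along its faces, and let $\delta$ be the smallest of the constants in Theorem \ref{main} for $1\leq m\leq d$. Suppose that $\lambda^{-1}\|\cdot\|\leq\|\cdot\|'\leq\lambda\|\cdot\|$, where $\lambda>1$ and $\lambda^{-2d}\geq1-\delta$. Comparing Hausdorff measures and balls, a set which is regular for $\|\cdot\|'$ has lower density at least $\lambda^{-2m}\geq1-\delta$ for $\|\cdot\|$ almost everywhere. It is therefore rectifiable. The converse is Theorem \ref{kirchheim}.

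Thus the equivalence holds in a neighborhood of every norm which is $C^2$ along its faces. The union of these neighborhoods is open. It is dense because strictly convex norms are dense. The last assertion follows because polyhedral norms are dense as well.
\end{proof}

\end{document}
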